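# Critical temperature of Bose–Einstein condensation in trapped Bose–Fermi mixtures beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We determine how a Fermi gas changes the condensation temperature of a dilute Bose gas in a harmonic trap. The shift, previously known analytically to first order, is obtained exactly through second order in the boson–boson and boson–fermion scattering lengths, together with the logarithmic terms of third order. The result holds for any mass ratio, trap ratio and Fermi degeneracy. The nonperturbative constant in the transition temperature of the pure Bose gas cancels, and all coefficients are explicit convergent sums and integrals. We evaluate them for degenerate and for classical fermions. For equal masses and traps, the term quadratic in the interspecies coupling exceeds its mean-field value by factors of 11/3 and about 1.8, respectively.*

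## I. Introduction

Degenerate mixtures of bosonic and fermionic atoms have been studied in traps for over two decades [1], and the interaction that fermions mediate between bosons has been observed [2]. A simple thermodynamic signature of the interspecies coupling is the change in the condensation temperature when fermions are added to the trap.

For a pure Bose gas in a harmonic trap, the first-order interaction shift of the transition is a mean-field effect [3]. Arnold and Tomášik [4] showed that the second-order term contains a logarithm, and a constant that is fixed by critical fluctuations and must be taken from lattice simulations. Deviations from mean-field theory have since been measured [5].

For the trapped mixture, Albus, Giorgini, Illuminati and Viverit [6] obtained the shift to first order in both couplings (see also Ref. [7]). Hu and Liu [8] solved the Hartree–Fock–Bogoliubov–Popov equations numerically and found large departures from first order for ⁸⁷Rb–⁴⁰K. They treated the interspecies interaction in mean field, which captures only part of the second-order term. Approximations beyond mean field have been applied to the uniform mixture [9,10], where the shift has a different origin. To our knowledge, no controlled result beyond first order is available for the trapped mixture.

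Here we calculate $T_c/T_c^B$, where $T_c$ is the transition temperature of the mixture and $T_c^B$ is that of the same interacting Bose gas without fermions. We obtain all terms of second order and all logarithmic terms of third order. The remainder depends on properties of the potentials other than the scattering lengths. We follow the strategy of Ref. [4], which combines the local density approximation with an effective theory of the critical modes. The result is an asymptotic expansion in the dilute limit, and finite-size corrections are not included.

Section II derives the equation of state, the critical chemical potential and the general formula for the shift. Section III treats the Thomas–Fermi and Boltzmann regimes and discusses the size of the new terms.

## II. Theory

We set $\hbar=k_B=1$. The $N_B$ bosons and $N_F$ spin-polarized fermions are held in concentric harmonic potentials $V_B$ and $V_F$, with equal anisotropy and mean frequencies $\omega_B$ and $\omega_F$. We use

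$$
T_c^0=\omega_B\Big(\frac{N_B}{\zeta(3)}\Big)^{1/3},\quad
\tilde T_F=\frac{\omega_F(6N_F)^{1/3}}{T_c^0},\quad
w=\frac{m_F}{m_B},\quad
\alpha=\frac{m_B\omega_B^2}{m_F\omega_F^2}.
\tag{1}
$$

The thermal wavelengths are $\lambda=(2\pi/m_BT)^{1/2}$ and $\lambda_F=\lambda/\sqrt w$. The couplings $g_{BB}=4\pi a_{BB}/m_B$ and $g=2\pi a_{BF}(1+w)/m_F$ define two small parameters,

$$
b=\frac{2g_{BB}}{T\lambda^3}=\frac{4a_{BB}}{\lambda},\qquad
\gamma=\frac{g}{T\lambda_F^3}=(1+w)\frac{a_{BF}}{\lambda_F}.
\tag{2}
$$

Let $\epsilon=\max(b,|\gamma|)$. We first take the limit of large particle numbers, in which the local density approximation becomes exact. We then expand in $\epsilon$ at fixed $w$, $\alpha$ and $\tilde T_F$. The ranges of the potentials are at most of order $\epsilon\lambda$. As usual, we describe the atomic gas and disregard molecule formation.

Bose occupation numbers are sums over $j\ge1$ of $z_B^je^{-jE/T}$. The corresponding Fermi series diverges when the fugacity $z=e^{\mu_F/T}$ exceeds one, so we use the operation

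$$
\mathcal F_k\,h(k)=\int_{-\infty}^{\infty}\frac{dt}{2\cosh\pi t}\,z^kh(k),\qquad k=\tfrac12+it .
\tag{3}
$$

For $z<1$, closing the contour gives $\sum_{k\ge1}(-1)^{k+1}z^kh(k)$. For every $z>0$, the Fermi occupation number is $\mathcal F_ke^{-kE/T}$ and the Fermi functions are $f_s(z)=\mathcal F_kk^{-s}$. We also write $G_s(y)=\sum_je^{-jy}j^{-s}$ and $H(y)=\zeta(3/2)-G_{3/2}(y)$.

*Equation of state.* Consider first a uniform mixture in the normal phase. Let $P^B$ and $n^B$ be the exact pressure and density of the pure interacting Bose gas. Let $P_F$, $n_F$ and $\chi_F=\partial n_F/\partial\mu_F$ refer to the ideal Fermi gas. The cumulant expansion in $g$ gives

$$
P=P^B(\mu_B-gn_F)+P_F+\delta P+O(\epsilon^3),\qquad
\delta P=\tfrac12g^2\chi_F\,(n^B)^2+P_2 .
\tag{4}
$$

Ideal-gas occupation numbers suffice in $\delta P$. The term $P_2$ is the contraction in which all four lines join the two vertices:

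$$
P_2=\frac{g^2}{2}\int n_1\tilde n_2(1+n_3)(1-\tilde n_4)\,\frac{e^{\Delta/T}-1}{\Delta},
\qquad \Delta=E_1+E_2-E_3-E_4 .
$$

Here $n$ and $\tilde n$ are the Bose and Fermi occupation numbers, and the integral runs over three momenta, with $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$.

By detailed balance, the two terms of $e^{\Delta/T}-1$ contribute equally once they are separated as principal values. The part with two occupation numbers cancels against the renormalization of the bare coupling. The part with four is odd under $(1,2)\leftrightarrow(3,4)$ and vanishes. This leaves

$$
P_2=-g^2\,{\rm P}\!\!\int\frac{n_1\tilde n_2\,(n_3-\tilde n_4)}{\Delta}.
\tag{5}
$$

In the first term, replace $n_1,n_3,\tilde n_2$ by Gaussians with indices $j,j',k$. Their total weight is $\lambda^{-6}\lambda_F^{-3}(jj'k)^{-3/2}$. Define

$$
\mathbf q=\mathbf p_1-\mathbf p_3,\qquad
\mathbf v=\frac{j\mathbf p_1+j'\mathbf p_3}{(j+j')m_B}-\frac{\mathbf p_2}{m_F}.
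$$

These are independent centred Gaussian vectors, with variances per component

$$
s_q^2=m_BT\,\frac{j+j'}{jj'},\qquad s_v^2=\frac{T}{m_B(j+j')}+\frac{T}{m_Fk}.
$$

In these variables

$$
\Delta=\mathbf q\cdot\mathbf v-cq^2,\qquad c=\frac{1}{2m_F}\Big[1+w\,\frac{j-j'}{j+j'}\Big].
$$

Using ${\rm P}(1/\Delta)={\rm Im}\int_0^\infty e^{i\Delta t}dt$, the Gaussian average of ${\rm P}(1/\Delta)$ is

$$
{\rm Im}\int_0^\infty\frac{dt}{(1+2ics_q^2t+s_v^2s_q^2t^2)^{3/2}}
={\rm Im}\,\frac{1}{s_vs_q+ics_q^2}
=-\frac{c}{s_v^2+c^2s_q^2}.
$$

Inserting $c$, $s_q$ and $s_v$, this equals $-K_w(j,j';k)/T$, with

$$
K_w(j,j';k)=\frac{1+w\,\dfrac{j-j'}{j+j'}}{\dfrac2k+\dfrac{(1-w)^2}{2wj}+\dfrac{(1+w)^2}{2wj'}}\;.
\tag{6}
$$

The second term of Eq. (5) follows by exchanging the species, so that $w\to1/w$. With

$$
L(j,j';k)=k+K_w(j,j';k)+K_w(j',j;k),
$$

where the term $k$ comes from the first part of $\delta P$, we obtain

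$$
\frac{\lambda^3\delta P}{\gamma^2T}
=\frac{w^{-3/2}}{2}\sum_{j,j'}\mathcal F_k\frac{z_B^{j+j'}L(j,j';k)}{(jj'k)^{3/2}}
-\sum_j\mathcal F_k\mathcal F_{k'}\frac{z_B^{j}\,K_{1/w}(k,k';j)}{(jkk')^{3/2}} .
\tag{7}
$$

The denominator of Eq. (6) has a positive real part whenever the indices do, so the kernels are analytic and polynomially bounded on the contours. Both sides of Eq. (7) are therefore analytic in $\ln z$ near the real axis, and the identity extends from $z<1$ to all $z>0$.

For equal masses, $K_1=jj'k/[(j+j')(j'+k)]$. This reproduces the summand found by Huang, Yang and Luttinger [11] for the pure gas.

*Critical chemical potential.* We use the following result of Ref. [4]. The static long-wavelength modes of a Bose gas are described by a three-dimensional $|\psi|^4$ theory [12]. With the ultraviolet subtraction made at the scale $1/\lambda$, this theory is critical when its chemical potential equals $Tb^2(2\pi\ln b+{\rm const})$. The constant is nonperturbative. For the pure gas this gives

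$$
\mu_c^B/T=\zeta(3/2)\,b+b^2(2\pi\ln b+{\rm const})+O(b^3\ln b).
\tag{8}
$$

In the mixture, integrating out the fermions generates a potential $gn_F$, a retarded two-body interaction of order $g^2$, and $n$-body vertices of order $g^n$. Fermionic Matsubara frequencies never vanish, so these vertices are regular at small momenta. The critical modes thus obey the same three-dimensional theory. Its parameters are fixed at the scale $\lambda$ and are power series in the couplings. Two of them change at the order we need.

First, $g_{BB}$ is replaced by the known static combination $g_{BB}-g^2\chi_F$ [10,13]. That is, $b$ becomes

$$
b_*=b-2w^{-3/2}f_{1/2}\,\gamma^2 .
\tag{9}
$$

There is no correction of order $b\gamma$, because a single vertex $g$ only produces the shift $gn_F$. Stability requires $b_*>0$, and we assume that $b_*$ is at least of order $\epsilon^2$. The six-point vertex, of order $\epsilon^3$, and the gradient corrections then affect the critical chemical potential only within the error stated in Eq. (11).

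Second, the chemical potential is lowered by $gn_F+\sigma$, where $\sigma$ is the order-$g^2$ boson self-energy at zero frequency and momentum. It equals minus the derivative of $\delta P$ with respect to the occupation of the zero-momentum state. In Eq. (7), that state is selected by sending one boson index to infinity. At $z_B=1$,

$$
\frac{\sigma}{\gamma^2T}=-w^{-3/2}\sum_{j'}\mathcal F_k\frac{L(\infty,j';k)}{(j'k)^{3/2}}
+\mathcal F_k\mathcal F_{k'}\frac{K_{1/w}(k,k';\infty)}{(kk')^{3/2}} .
\tag{10}
$$

The sum converges, so $\sigma$ is infrared finite. The critical condition now gives

$$
\mu_c-\mu_c^B=gn_F+\sigma+2\pi T(b_*^2\ln b_*-b^2\ln b)+O(\epsilon^3T).
$$

The nonperturbative constant multiplies $b_*^2-b^2=O(\epsilon^3)$ and has dropped out. Expanding the logarithmic term,

$$
\mu_c=\mu_c^B+gn_F+\sigma-8\pi T\,w^{-3/2}f_{1/2}\,\gamma^2b\ln b+O(\epsilon^3T).
\tag{11}
$$

*Trapped mixture.* Let $y=V_B(\mathbf r)/T$, and let $z$ now denote the central fermion fugacity. The local fugacity is $ze^{-y/\alpha}$. Define

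$$
D(y)=f_{3/2}(z)-f_{3/2}(ze^{-y/\alpha}).
$$

To first order, the local distance from criticality is $Tx$, with $x=y-\gamma D$. Since $0\le D\le f_{1/2}(z)\,y/\alpha$, we have $x>0$ away from the centre for small $\gamma$. Condensation therefore starts at the centre, when $\mu_B$ reaches the value (11).

Away from the critical region, the density is a power series in the couplings at fixed chemical potentials. Logarithms of $b$ enter only through $\mu_c$. For the pure gas, Eq. (8) then gives

$$
\lambda^3n^B(\mu_c^B-Tx)=G_{3/2}+bG_{1/2}H+b^2\big[2\pi G_{1/2}\ln b+U(x)\big]+O(b^3\ln b),
$$

with all functions evaluated at $x$. The function $U$ is independent of the couplings and will not be needed.

We differentiate Eq. (4) with respect to $\mu_B$, insert Eq. (11), and expand in $\gamma D$, using $G_s'=-G_{s-1}$. The boson density in the mixture is

$$
\begin{aligned}
\lambda^3n_B={}&\lambda^3n^B(\mu_c^B-Ty)+\gamma DG_{1/2}+\tfrac12\gamma^2D^2G_{-1/2}
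+\gamma bD\,(G_{-1/2}H-G_{1/2}^2)\\
&+G_{1/2}\frac{\sigma}{T}+\lambda^3\frac{\partial\,\delta P}{\partial\mu_B}
+\big[2\pi\gamma b^2DG_{-1/2}-8\pi w^{-3/2}f_{1/2}\gamma^2b\,G_{1/2}\big]\ln b+O(\epsilon^3).
\end{aligned}
\tag{12}
$$

Here $\sigma$ and $f_{1/2}$ take their central values, while $\delta P$ is evaluated at the local fugacities $e^{-y}$ and $ze^{-y/\alpha}$. As a check on Eq. (10), the $y^{-1/2}$ singularities of the two terms containing $\sigma$ and $\delta P$ cancel.

The trap integral is expressed through

$$
\langle X\rangle=\frac{1}{3\zeta(3)}\frac{2}{\sqrt\pi}\int_0^\infty dy\,\sqrt y\,X(y),
\qquad \langle e^{-Jy}\rangle=\frac{J^{-3/2}}{3\zeta(3)} .
$$

The condition on the boson number is $\langle\lambda^3n_B\rangle=\frac13(T_c^0/T)^3$.

Equation (12) fails for $y\lesssim\epsilon^2$, but this does not affect the average, by the argument of Ref. [4]. The expansion parameter of the three-dimensional theory is $b_*/\sqrt x$. The term of order $\epsilon^n$ in the density thus grows at most as $y^{(1-n)/2}$, up to logarithms, which is integrable for $n\le3$. The critical region itself has weight $O(\epsilon^3)$, and $\lambda^3n_B$ differs there from $\zeta(3/2)$ by $O(\epsilon)$. It first contributes at fourth order.

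Averaging Eq. (12) gives

$$
\tfrac13(T_c^0/T)^3=\Phi(b)+A_1\gamma+A_2\gamma^2+A_3\gamma b
+(2\pi A_4\gamma b^2-c_{21}\gamma^2b)\ln b+O(\epsilon^3).
\tag{13}
$$

The exact pure-gas function is $\Phi=\frac13+B_1b+2\pi B_0b^2\ln b+O(b^2)$, with

$$
B_0=\langle G_{1/2}\rangle=\frac{\zeta(2)}{3\zeta(3)}\simeq0.4561,\qquad
B_1=\langle G_{1/2}H\rangle\simeq0.8565 .
$$

The value of $B_1$ is that of Refs. [3,4]. The other coefficients are $c_{21}=8\pi B_0w^{-3/2}f_{1/2}$ and

$$
\begin{aligned}
A_1&=\langle DG_{1/2}\rangle, &
A_2&=\tfrac12\langle D^2G_{-1/2}\rangle+\frac{w^{-3/2}R_1+R_2}{3\zeta(3)},\\
A_3&=\langle D(G_{-1/2}H-G_{1/2}^2)\rangle, &
A_4&=\langle DG_{-1/2}\rangle .
\end{aligned}
\tag{14}
$$

The quantities $R_1$ and $R_2$ come from Eqs. (7) and (10):

$$
R_1=\sum_{j,j'}\mathcal F_k\frac{1}{j^{1/2}(j'k)^{3/2}}
\left[\frac{L(j,j';k)}{(j+j'+k/\alpha)^{3/2}}-\frac{L(\infty,j';k)}{j^{3/2}}\right],
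\tag{15}
$$

$$
R_2=\sum_j\mathcal F_k\mathcal F_{k'}\frac{1}{j^{1/2}(kk')^{3/2}}
\left[\frac{K_{1/w}(k,k';\infty)}{j^{3/2}}-\frac{K_{1/w}(k,k';j)}{[j+(k+k')/\alpha]^{3/2}}\right].
\tag{16}
$$

Both converge absolutely.

The fugacity is fixed by $N_F$. It is needed only to first order in $\gamma$, because it enters Eq. (13) only in terms that contain $\gamma$. From Eq. (4), the fermion density is $n_F-g\chi_Fn^B$ at this order, so

$$
f_3(z)=\frac{\tilde T_F^3}{6}\Big(\frac{T_c^0}{T}\Big)^3+\gamma C,\qquad
C=\frac{3\zeta(3)}{(\alpha w)^{3/2}}\big\langle G_{3/2}\,f_{1/2}(ze^{-y/\alpha})\big\rangle .
\tag{17}
$$

It remains to solve for the temperature. From here on, $b$, $\gamma$ and all coefficients are evaluated at $T=T_c^0$ and at the ideal-gas fugacity, given by $f_3(z)=\tilde T_F^3/6$. Define

$$
h=\ln\frac{T_c^0}{T_c^B}=B_1b+2\pi B_0b^2\ln b+O(b^2),\qquad d=\ln\frac{T_c^B}{T_c},
$$

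$$
\dot A_1=z\frac{\partial A_1}{\partial z},\qquad Q=\frac{3\dot A_1f_3}{f_2}.
$$

At $T_c$, both couplings are multiplied by $e^{-(h+d)/2}$. By Eq. (17), $\ln z$ is shifted by $[3(h+d)f_3+\gamma C]/f_2$. Subtracting the pure-gas equation from Eq. (13) gives

$$
\begin{aligned}
d+\tfrac32d^2+3hd={}&-\tfrac12\,(B_1b+4\pi B_0b^2\ln b)\,d+\gamma A_1+\gamma\,(Q-\tfrac12A_1)(h+d)\\
&+\gamma^2(A_2+\dot A_1C/f_2)+\gamma bA_3+(2\pi A_4\gamma b^2-c_{21}\gamma^2b)\ln b+O(\epsilon^3).
\end{aligned}
$$

One iteration, starting from $d=\gamma A_1$, yields the main result:

$$
\boxed{\;\ln\frac{T_c}{T_c^B}=-A_1\gamma+c_{20}\gamma^2+c_{11}\gamma b
+\big(c_{12}\gamma b^2+c_{21}\gamma^2b\big)\ln b+O(\epsilon^3)\;}
\tag{18}
$$

with

$$
\begin{aligned}
c_{20}&=A_1(2A_1-Q)-A_2-\dot A_1C/f_2, &
c_{11}&=B_1(4A_1-Q)-A_3,\\
c_{12}&=2\pi\big[B_0(\tfrac92A_1-Q)-A_4\big], &
c_{21}&=8\pi B_0\,w^{-3/2}f_{1/2}.
\end{aligned}
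\tag{19}
$$

We make four remarks.

(i) The first term is the shift of Ref. [6]. In terms of the function $F$ defined there, $A_1=4\tilde T_F^{1/2}F/[3\sqrt\pi\,\zeta(3)]$. The coefficient $c_{11}$ shows that the two interactions cease to act additively at second order.

(ii) No coefficient depends on the nonperturbative constant in Eq. (8) or on the function $U$. Critical fluctuations first appear in the ratio through the third-order logarithms.

(iii) A mean-field treatment of the interspecies interaction amounts to setting $K_w=K_{1/w}=0$. It gives $A_1$ and $c_{11}$ correctly, but not $c_{20}$.

(iv) The interspecies effective range $r_e$ and $p$-wave scattering volume $v_p$ contribute at orders $a_{BF}^2r_e/\lambda^3$ and $v_p/\lambda^3$. For generic potentials, Eq. (18) is therefore the complete expansion up to the order at which these parameters enter.

## III. Results

*Thomas–Fermi regime.* Let $u=\ln z\simeq\tilde T_F\gg1$. Then $f_{1/2}\simeq2\sqrt{u/\pi}$, $f_3/f_2\simeq u/3$ and $D\simeq f_{1/2}\,y/\alpha$. The identity $\langle-y\,\partial_yX\rangle=\frac32\langle X\rangle$ gives

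$$
A_1=\frac{f_{1/2}}{2\alpha},\quad Q=\frac{A_1}{2},\quad
\tfrac12\langle D^2G_{-1/2}\rangle=\tfrac52A_1^2,\quad
A_3=3B_1A_1,\quad A_4=3B_0A_1,
$$

with relative corrections $O(1/u)$. The term $\dot A_1C/f_2$ is negligible.

The operation $\mathcal F_k$ is now dominated by $k\sim1/u$, and reduces to $\int dk\,e^{uk}/(2\pi ik)$. In Eq. (15) we have $L=2k+O(k^2)$ uniformly in $j$ and $j'$, so

$$
R_1=-6\zeta(3)B_1f_{1/2}+O(u^{-1/2}).
\tag{20}
$$

For Eq. (16), write

$$
K_{1/w}(k,k';j)=\frac{K_\infty}{1+1/(jY)},\qquad
Y=\frac{(1-w)^2}{4wk}+\frac{(1+w)^2}{4wk'},
$$

where $K_\infty=K_{1/w}(k,k';\infty)$. Expanding in $k$ and $k'$ and summing over $j$,

$$
R_2\simeq\zeta(3)\,\mathcal F_k\mathcal F_{k'}\frac{K_\infty}{(kk')^{3/2}}
\left[\frac1Y+\frac{3(k+k')}{2\alpha}\right].
$$

Substitute $k=s(1+i\xi)/2$ and $k'=s(1-i\xi)/2$, and let $p=(1+w^2)/2w$. Then

$$
Y=\frac{2(p+i\xi)}{s(1+\xi^2)},\qquad
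K_\infty=\frac{s\,(w+i\xi)(1+\xi^2)}{4w\,(p+i\xi)},
$$

and the measure becomes $[e^{us}ds/(2\pi is)]\,[d\xi/\pi(1+\xi^2)]$. All singularities in $\xi$ lie on the imaginary axis, so $\xi$ can be integrated along the real axis. The integrand is proportional to $1/s$, and the $s$ integral gives $u$. Hence

$$
R_2=\zeta(3)\,\frac u\pi\Big[2\mathcal M+\frac{6\mathcal E}{\alpha}\Big]+O(\ln u),
\tag{21}
$$

$$
\mathcal E=\frac1{2w}\int\frac{(w+i\xi)\,d\xi}{(1+\xi^2)^{3/2}(p+i\xi)},\qquad
\mathcal M=\frac1{2w}\int\frac{(w+i\xi)\,d\xi}{(1+\xi^2)^{1/2}(p+i\xi)^2}.
$$

The error in Eq. (21) arises because the next term has one more power of $s$, and its $\xi$ integral is logarithmic and is cut off at $|\xi|\sim u$.

Both integrals reduce to

$$
I=\int\frac{d\xi}{(1+\xi^2)^{1/2}(p+i\xi)}=\frac{4w\ln w}{w^2-1}.
$$

Indeed, $2w\mathcal E=2+(w-p)(2p-I)/(p^2-1)$ and $2w\mathcal M=I-(w-p)\,dI/dp$. This gives

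$$
\mathcal E=\frac{2w\,(w^2-1-2\ln w)}{(w^2-1)^2},\qquad
\mathcal M=\frac{2\,(2w^2\ln w-w^2+1)}{(w^2-1)^2}.
\tag{22}
$$

Both functions are positive, and both equal one at $w=1$.

Let $k_F$ be the central Fermi momentum, and define $\kappa=\gamma\sqrt{u/\pi}=(1+w)k_Fa_{BF}/2\pi$. Equation (18) becomes

$$
\begin{aligned}
\ln\frac{T_c}{T_c^B}\simeq{}&-\frac\kappa\alpha\Big[1-\tfrac12B_1b-2\pi B_0b^2\ln b\Big]
-\kappa^2\Big[\frac1{\alpha^2}+\frac{2\mathcal E}{\alpha}+\frac{2\mathcal M}{3}\Big]\\
&+(b-b_*)\big[B_1+4\pi B_0\,b\ln b\big].
\end{aligned}
\tag{23}
$$

It applies when $\kappa$, $\kappa/\alpha$, $b$ and $w^{-3/2}\gamma$ are all small. Mean-field theory retains only $1/\alpha^2$ in the $\kappa^2$ term. For $w=\alpha=1$, it gives $1$ where the correct coefficient is $11/3$. It also gives only half of the term $B_1(b-b_*)$, because it omits the exchange part of the fermion-mediated attraction.

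Equation (23) admits an independent check. In this regime each boson is a Fermi polaron, with energy $E_p$ and mass $m^*$. As in Ref. [14], it oscillates at a frequency $\omega^*$ given by

$$
\Big(\frac{\omega^*}{\omega_B}\Big)^2=\frac{m_B}{m^*}\Big(1-\frac1\alpha\frac{\partial E_p}{\partial\mu_F}\Big),
$$

and $T_c\propto\omega^*$ at $b=0$ up to the mediated interaction. The terms $\kappa$ and $\kappa^2$ of Eq. (23) equal $\ln(\omega^*/\omega_B)$ if

$$
E_p/\mu_F=\tfrac43\kappa+2\kappa^2\mathcal E,\qquad m^*/m_B=1+\tfrac43\kappa^2\mathcal M .
$$

For equal masses, these are the known results [15]

$$
\frac{E_p}{\mu_F}=\frac{4k_Fa_{BF}}{3\pi}+\frac{2(k_Fa_{BF})^2}{\pi^2},\qquad
\frac{m^*}{m_B}=1+\frac{4(k_Fa_{BF})^2}{3\pi^2}.
$$

The second-order polaron problem at general mass ratio was solved in Ref. [16]. The remaining terms of Eq. (23) follow from the pure-gas shift, with $b$ replaced by $b_*(\omega^*/\omega_B)^{1/2}$.

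*Boltzmann regime.* For $z\simeq\tilde T_F^3/6\ll1$, we have $\mathcal F_kh(k)\simeq zh(1)$. The terms $R_2$, $A_1^2$ and $\langle D^2G_{-1/2}\rangle$ are $O(z^2)$. Define

$$
\varphi(t)=\sum_jj^{-1/2}\big[j^{-3/2}-(j+t)^{-3/2}\big].
$$

To order $z$, $A_1=\dot A_1=Q/3=z\varphi(1/\alpha)/3\zeta(3)$, and

$$
c_{20}=-\frac{w^{-3/2}}{3\zeta(3)}\Big\{R_1+z\,\varphi(1/\alpha)\sum_j[j(\alpha j+1)]^{-3/2}\Big\},
\qquad c_{11}=B_1A_1-A_3 .
\tag{24}
$$

Expanding $G_{1/2}H=\sum_Jd_Je^{-Jy}$ gives

$$
A_3=\frac{z}{3\zeta(3)}\sum_JJd_J\big[J^{-3/2}-(J+1/\alpha)^{-3/2}\big],\qquad
d_J=\frac{\zeta(3/2)}{J^{1/2}}-\sum_{j=1}^{J-1}\frac{1}{j^{1/2}(J-j)^{3/2}} .
$$

For equal masses, symmetry in $j$ and $j'$ allows $L(j,j';1)$ to be replaced by $1+j'/(j'+1)$ under the sum in Eq. (15). Then

$$
R_1=-z\sum_j\frac{2j+1}{j^{3/2}(j+1)}\,\varphi(j+1/\alpha).
\tag{25}
$$

Take also $\alpha=1$, so that $z=\zeta(3)N_F/N_B$. Adding the first terms of each series to its asymptotic tail gives

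$$
\varphi(1)\simeq0.848,\quad R_1\simeq-5.97z,\quad
\sum_j[j(j+1)]^{-3/2}\simeq0.477,\quad 3\zeta(3)A_3\simeq2.16z .
$$

Through second order, therefore,

$$
\ln\frac{T_c}{T_c^B}\simeq\frac{N_F}{N_B}\left[-0.565\,\frac{a_{BF}}{\lambda}
+7.4\,\frac{a_{BF}^2}{\lambda^2}-3.8\,\frac{a_{BF}a_{BB}}{\lambda^2}\right].
\tag{26}
$$

Mean-field theory replaces $(2j+1)/(j+1)$ by $1$ in Eq. (25), and gives $4.0$ instead of $7.4$. The quadratic term is about half of the linear one already at $|a_{BF}|/\lambda=0.04$. It enhances the shift for attraction and reduces it for repulsion, which is the direction of the asymmetry seen numerically in Ref. [8].

A further effect appears when the Fermi cloud is much wider than the Bose cloud, $\alpha\to\infty$. The first-order shift then vanishes, and $c_{20}\gamma^2$ is the leading term. For equal masses, Eq. (25) gives $c_{20}>0$ for classical fermions. Equation (23) gives $c_{20}\simeq-2u/3\pi<0$ for strongly degenerate ones. A uniform Fermi bath thus raises $T_c$ in the first case and lowers it in the second, for either sign of $a_{BF}$.

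Finally, consider the ⁸⁷Rb–⁴⁰K experiment [1], with the parameters used in Ref. [6]. These correspond to $w\simeq0.46$, $\tilde T_F\simeq2.3$, $b\simeq0.043$ and $a_{BF}/\lambda\simeq-0.04$. They give $f_{1/2}\simeq1.0$ and $b-b_*\simeq0.010$, so the stability condition holds. The mediated term $B_1(b-b_*)\simeq0.008$ is comparable to the first-order shift, $0.012$. This is only an order-of-magnitude estimate, because $\tilde T_F=2.3$ lies between the two regimes. A quantitative comparison requires the quadratures in Eqs. (14)–(17), which we have not carried out for these parameters.

In summary, Eqs. (18) and (19) give the fermion-induced shift of the condensation temperature in a harmonic trap through order $\epsilon^3\ln\epsilon$, for arbitrary masses, trap ratio and degeneracy. They require no nonperturbative input. The second-order term differs substantially from its mean-field value, and can be tested by measuring the transition temperature with and without the fermions.

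## References

[1] G. Roati, F. Riboli, G. Modugno, and M. Inguscio, Phys. Rev. Lett. **89**, 150403 (2002).

[2] B. J. DeSalvo, K. Patel, G. Cai, and C. Chin, Nature **568**, 61 (2019).

[3] S. Giorgini, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, R4633 (1996).

[4] P. Arnold and B. Tomášik, Phys. Rev. A **64**, 053609 (2001).

[5] R. P. Smith, R. L. D. Campbell, N. Tammuz, and Z. Hadzibabic, Phys. Rev. Lett. **106**, 250403 (2011).

[6] A. P. Albus, S. Giorgini, F. Illuminati, and L. Viverit, J. Phys. B **35**, L511 (2002).

[7] Y.-L. Ma and S.-T. Chui, Phys. Rev. A **66**, 053611 (2002).

[8] H. Hu and X.-J. Liu, Phys. Rev. A **68**, 023608 (2003).

[9] E. Fratini and P. Pieri, Phys. Rev. A **81**, 051605(R) (2010); **85**, 063618 (2012).

[10] K. Shirasaki, E. Nakano, and H. Yabu, arXiv:1412.4491.

[11] K. Huang, C. N. Yang, and J. M. Luttinger, Phys. Rev. **105**, 776 (1957).

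[12] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).

[13] L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A **61**, 053605 (2000).

[14] C. Lobo, A. Recati, S. Giorgini, and S. Stringari, Phys. Rev. Lett. **97**, 200403 (2006).

[15] R. F. Bishop, Ann. Phys. (N.Y.) **78**, 391 (1973).

[16] C. Trefzger and Y. Castin, Europhys. Lett. **104**, 50005 (2013); arXiv:1405.6155.
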